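\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal{A}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\hT}{\widehat{T}}

\begin{document}
\title[Vanishing of mixed free-Boolean cumulants]{A short proof of the vanishing cumulants condition for free-Boolean independence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of Liu's theorem that pairs of algebras are free-Boolean independent exactly when their mixed free-Boolean cumulants vanish. The cumulants are identified with the coefficients of a linear recursion for vectors. On a reduced free product, this recursion is solved by tensoring its solutions on the factors.
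\end{abstract}

\maketitle

\section{Introduction}

A symmetric independence relation in noncommutative probability is most conveniently handled through cumulants whose mixed terms vanish. Such cumulants are governed by noncrossing partitions in the free case \cite{Sp} and by interval partitions in the Boolean case \cite{SW}. By truncating Voiculescu's bi-free construction \cite{Voi2}, Liu \cite{Liu1} obtained an independence relation for pairs of algebras in which the left faces are free and the right faces are Boolean independent. His main theorem \cite[Theorem 7.5]{Liu1} states that this relation holds if and only if the mixed cumulants associated with interval-noncrossing partitions vanish.

The proof in \cite{Liu1} has several stages. The poset of interval-noncrossing partitions is decomposed into a product of noncrossing partition lattices, and its M\"obius function is factored in two ways. Boolean variables at the ends of a moment are replaced by free ones. Finally, a mixed moment formula is proved by induction on the number of Boolean variables, starting from Speicher's theorem on free cumulants. Liu and Zhong \cite{LZ} use the same scheme with amalgamation, and the theorem is extended to triples of algebras in \cite{Liu2}. More recently, Pepper \cite{Pep} embedded these relations into bi-free probability, and Gerhold and Var\v{s}o \cite{GV} placed the free-Boolean product in the general cumulant theory of multi-faced universal products.

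The purpose of this paper is to prove the theorem of \cite{Liu1} directly. We show that the free-Boolean cumulants of any family of operators are the coefficients in a recursion for certain centered vectors. We then write down the solution of this recursion on a reduced free product, and check it by a three-line computation. No decomposition of the poset into noncrossing partition lattices, no formula for its M\"obius function and no induction on the number of Boolean variables is needed. Speicher's theorem is not used either. The only result that we quote is M\"obius inversion in a finite poset.

Two ideas come from earlier work. When all variables are free, or all are Boolean, our recursion is the one satisfied by Anshelevich's free or Boolean Appell polynomials \cite{An1,An2}. He deduces factorizations of these polynomials from the vanishing of mixed cumulants; we allow both kinds of variables and argue in the opposite direction. The way in which the recursion generates partitions is the familiar argument behind the canonical Fock space model of Voiculescu \cite{Voi1} and Nica \cite{Ni}; see also \cite[Lectures 9 and 21]{NS}.

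Section 2 recalls free-Boolean independence. Section 3 recalls the cumulants and proves the moment-cumulant formula. The recursion is introduced in Section 4. In Section 5, we solve it on reduced free products and deduce the main theorem.

\section{Preliminaries}

Throughout, $(\A,\phi)$ is a noncommutative probability space: a unital complex algebra with a linear functional satisfying $\phi(1)=1$. Subalgebras and homomorphisms need not be unital.

\subsection{Words}
An \emph{alphabet} is a set $S$ each of whose letters is declared to be either \emph{free} or \emph{Boolean}. Words over $S$ are multiplied by concatenation, and $\emptyset$ is the empty word. If $u=s_1\cdots s_n$ and $V\subseteq[n]=\{1,\dots,n\}$, then $u|_V$ is the subword formed by the letters at the positions in $V$, in their original order. The \emph{moments} of a family $(z_s)_{s\in S}$ in $(\A,\phi)$ are the numbers
$$m(s_1\cdots s_n)=\phi(z_{s_1}\cdots z_{s_n}),\qquad n\geq1.$$
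When $S$ is a disjoint union of alphabets $S_i$, a word is \emph{mixed} if it has letters from at least two of them.

\subsection{Reduced free products}
A \emph{vector space with a specified vector} is a space $\X=\C\xi\oplus\X^\circ$ with $\xi\neq 0$. For $T$ in the algebra $\LL(\X)$ of linear operators on $\X$, let $\phi_\xi(T)$ be the coefficient of $\xi$ in $T\xi$. The reduced free product of the spaces $\X_i=\C\xi_i\oplus\X_i^\circ$, $i\in I$, is
$$\X=\C\xi\oplus\X^\circ,\qquad
\X^\circ=\bigoplus_{n\geq1}\ \bigoplus_{i_1\neq i_2\neq\cdots\neq i_n}\X_{i_1}^\circ\otimes\cdots\otimes\X_{i_n}^\circ .$$
Let $\X(\ell,i)$ be the sum of $\C\xi$ and the summands with $i_1\neq i$. We identify $\X$ with $\X_i\otimes\X(\ell,i)$ in the usual way, so that $\xi_i\otimes y=y$, and $x\otimes\xi=x$ for $x\in\X_i^\circ$. The left representation of $\LL(\X_i)$ is $\lambda_i(T)=T\otimes 1$. The right representation $\rho_i$ is defined symmetrically, using the last tensor factor. Let $P_i$ be the projection onto $\C\xi\oplus\X_i^\circ$ which annihilates all other summands.

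Suppose that $S=\bigsqcup_{i\in I}S_i$ and that an operator $T_s\in\LL(\X_i)$ is given for every $i\in I$ and $s\in S_i$. Define operators on $\X$ by
\begin{equation}\label{lift}
\hT_s=\begin{cases}\lambda_i(T_s)&\text{if $s\in S_i$ is free,}\\
P_i\rho_i(T_s)P_i&\text{if $s\in S_i$ is Boolean.}\end{cases}
\end{equation}
The range of $P_i$ is $\X_i\otimes\xi$, on which $\rho_i(T_s)$ acts as $T_s$. The kernel of $P_i$ is $\X_i\otimes(\X(\ell,i)\cap\X^\circ)$. Hence, for $s\in S_i$, $x\in\X_i$ and $y\in\X(\ell,i)$,
\begin{equation}\label{action}
\hT_s(x\otimes y)=\begin{cases}T_sx\otimes y&\text{if $s$ is free or $y=\xi$,}\\
0&\text{if $s$ is Boolean and $y\in\X^\circ$.}\end{cases}
\end{equation}

\subsection{Free-Boolean independence}
Let $\{(\A_{i,\ell},\A_{i,r})\}_{i\in I}$ be a family of pairs of subalgebras of $\A$. Its alphabet is $S=\bigsqcup_i S_i$, where $S_i$ has one free letter for each element of $\A_{i,\ell}$ and one Boolean letter for each element of $\A_{i,r}$. We write $z_s\in\A$ for the element named by the letter $s$.

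\begin{definition}[{\cite[Definition 3.4]{Liu1}}]\label{FB}
The family is \emph{free-Boolean independent} if there exist vector spaces with specified vectors $\X_i$ and homomorphisms $\ell_i:\A_{i,\ell}\to\LL(\X_i)$, $r_i:\A_{i,r}\to\LL(\X_i)$ with the following property. Put $T_s=\ell_i(z_s)$ for free $s\in S_i$ and $T_s=r_i(z_s)$ for Boolean $s\in S_i$. Then $(z_s)_{s\in S}$ has the same moments as the family $(\hT_s)_{s\in S}$ in $(\LL(\X),\phi_\xi)$.
\end{definition}

Equality of moments is the same as the equality of joint distributions required in \cite{Liu1}, because monomials span the non-unital free product of the faces.

\section{Interval-noncrossing partitions and cumulants}

Partitions of $[n]$ are ordered by letting $\pi\leq\sigma$ when every block of $\pi$ lies in a block of $\sigma$. The partition with one block is $1_n$. Two distinct blocks $V,V'$ \emph{cross} if there are $p<q<p'<q'$ with $p,p'$ in one of them and $q,q'$ in the other. A block $V$ is \emph{inner} if some other block has elements $p,q$ with $p<\min V\leq\max V<q$.

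Let $S$ be any alphabet. For a function $f$ on nonempty words, a word $u$ of length $n\geq 1$ and a partition $\pi$ of $[n]$, we write $f_\pi(u)=\prod_{V\in\pi}f(u|_V)$.

\begin{definition}[{\cite[Sections 5 and 7]{Liu1}}]\label{cumulants}
Let $u=s_1\cdots s_n$. The poset $INC(u)$ of \emph{interval-noncrossing partitions} consists of the noncrossing partitions of $[n]$ such that $u|_V$ has no Boolean letter for any inner block $V$. The \emph{free-Boolean cumulants} of a family $(z_s)_{s\in S}$ with moments $m$ are
$$\kappa(u)=\sum_{\sigma\in INC(u)}\mu(\sigma,1_n)\,m_\sigma(u),$$
where $\mu$ is the M\"obius function of $INC(u)$.
\end{definition}

In the notation of \cite{Liu1}, $INC(u)=INC(\chi)$ and $\kappa(u)=\kappa_{\chi,1_n}(z_{s_1},\dots,z_{s_n})$, where $\chi(j)=\circ$ if $s_j$ is Boolean and $\chi(j)=\bullet$ otherwise.

We recall M\"obius inversion \cite{Rota}: if two functions on a finite poset satisfy $F(\sigma)=\sum_{\pi\leq\sigma}G(\pi)$ for all $\sigma$, then $G(\pi)=\sum_{\sigma\leq\pi}\mu(\sigma,\pi)F(\sigma)$ for all $\pi$. It gives the moment-cumulant formula by the standard argument.

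\begin{lemma}\label{MC}
The function $\kappa$ is the unique function $k$ on nonempty words such that
\begin{equation}\label{mc}
m(u)=\sum_{\pi\in INC(u)}k_\pi(u)\qquad\text{for all }u\neq\emptyset.
\end{equation}
\end{lemma}

\begin{proof}
The term $\pi=1_n$ is $k(u)$ and the other terms involve only shorter words, so \eqref{mc} has exactly one solution $k$.

Call two distinct blocks a \emph{forbidden pair} if they cross, or if a position of a Boolean letter in one of them lies between two elements of the other. A partition belongs to $INC(u)$ exactly when it has no forbidden pair. Let $\sigma\in INC(u)$ and let $\pi\leq\sigma$ be any partition. A forbidden pair of $\pi$ must lie within one block of $\sigma$, since otherwise the two blocks of $\sigma$ containing it would form a forbidden pair. So $\pi\in INC(u)$ if and only if its restriction to each $V\in\sigma$ belongs to $INC(u|_V)$. Multiplying the identities \eqref{mc} for the words $u|_V$, $V\in\sigma$, we get
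$$m_\sigma(u)=\sum_{\pi\in INC(u),\ \pi\leq\sigma}k_\pi(u).$$
M\"obius inversion at $1_n$ gives $k(u)=\kappa(u)$.
\end{proof}

\section{A recursion for free-Boolean cumulants}

In this section, $\X=\C\xi\oplus\X^\circ$ is any vector space with a specified vector, and $(T_s)_{s\in S}$ is any family in $\LL(\X)$. For words $v,w$, put
$$\eps(v,w)=\begin{cases}0&\text{if $v$ contains a Boolean letter and $w\neq\emptyset$,}\\1&\text{otherwise.}\end{cases}$$

\begin{definition}
An \emph{Appell system} for $(T_s)_{s\in S}$ is a pair $(W,k)$, where $W$ maps words to $\X$ and $k$ maps nonempty words to $\C$, such that $W(\emptyset)=\xi$, $W(u)\in\X^\circ$ for $u\neq\emptyset$, and
\begin{equation}\label{rec}
T_sW(u)=W(su)+\sum_{u=vw}\eps(sv,w)\,k(sv)\,W(w)
\end{equation}
for every letter $s$ and every word $u$. The sum runs over all factorizations of $u$, including those with $v$ or $w$ empty.
\end{definition}

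\begin{proposition}\label{Appell}
Every family $(T_s)_{s\in S}$ has an Appell system. In any Appell system $(W,k)$, the numbers $k(u)$ are the free-Boolean cumulants of the family with respect to $\phi_\xi$.
\end{proposition}

\begin{proof}
Equation \eqref{rec} can be written as
$$W(su)+k(su)\xi=T_sW(u)-\sum_{u=vw,\ w\neq\emptyset}\eps(sv,w)\,k(sv)\,W(w).$$
The right side involves $W$ and $k$ only on words shorter than $su$. Its components in $\X^\circ$ and $\C\xi$ therefore define $W(su)$ and $k(su)$ recursively. This proves existence.

By Lemma \ref{MC}, it remains to verify \eqref{mc} for $u=s_1\cdots s_n$. We expand $T_{s_1}\cdots T_{s_n}W(\emptyset)$ by applying \eqref{rec} to $T_{s_j}$ for $j=n,n-1,\dots,1$. At every stage, each term is a multiple of $W(u|_L)$ for an increasing list $L$ of positions, which is initially empty. Step $j$ puts $j$ at the front of the list. It then either does nothing more, or deletes a nonempty initial segment $V$ of the list and multiplies the coefficient by $\eps(u|_V,u|_R)\,k(u|_V)$, where $R$ is the rest of the list.

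Only the terms whose final list is empty contribute to the coefficient $m(u)$ of $\xi$. In such a term, the deleted segments form a partition $\pi$ of $[n]$. This partition determines the term, because each block $V$ is deleted at step $\min V$.

Conversely, take any partition $\pi$ and try to delete each block $V$ at step $\min V$. If the earlier deletions have been made, the list at that step consists of $V$ together with
$$R_V=\{t>\min V:\ t\text{ lies in a block }V'\text{ with }\min V'<\min V\}.$$
Thus $\pi$ occurs if and only if, for each block $V$, all elements of $R_V$ exceed $\max V$. This says precisely that $\pi$ is noncrossing. Indeed, if $t\in R_V\cap V'$ and $t<\max V$, then $\min V'<\min V<t<\max V$ is a crossing. In the other direction, if $V$ and $V'$ cross and $\min V'<\min V$, then some $t\in V'$ lies between two elements of $V$, so $t\in R_V$ and $t<\max V$.

For noncrossing $\pi$, it follows that $V$ is inner exactly when $R_V\neq\emptyset$. Hence the coefficient
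$$\prod_{V\in\pi}\eps(u|_V,u|_{R_V})\,k(u|_V)$$
equals $k_\pi(u)$ if $\pi\in INC(u)$, and is $0$ otherwise. This proves \eqref{mc}.
\end{proof}

\section{Vanishing of mixed cumulants}

We now return to the reduced free product $\X$ of the spaces $\X_i$. Let $S=\bigsqcup_iS_i$, let $T_s\in\LL(\X_i)$ for $s\in S_i$ be arbitrary operators, and define $\hT_s$ by \eqref{lift}.

\begin{proposition}\label{product}
Let $\kappa_i$ denote the free-Boolean cumulants of $(T_s)_{s\in S_i}$ with respect to $\phi_{\xi_i}$. Then the free-Boolean cumulants of $(\hT_s)_{s\in S}$ with respect to $\phi_\xi$ are
$$k(u)=\begin{cases}\kappa_i(u)&\text{if $u$ is a word over $S_i$,}\\0&\text{if $u$ is mixed.}\end{cases}$$
\end{proposition}

\begin{proof}
By Proposition \ref{Appell}, each family $(T_s)_{s\in S_i}$ has an Appell system $(W_i,\kappa_i)$, and it suffices to find $W$ such that $(W,k)$ is an Appell system for $(\hT_s)_{s\in S}$.

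Put $W(\emptyset)=\xi$. A nonempty word is uniquely of the form $ab$, where $a$ is a nonempty word over some $S_i$ and $b$ does not start with a letter of $S_i$. Define recursively
\begin{equation}\label{tensor}
W(ab)=\eps(a,b)\,W_i(a)\otimes W(b).
\end{equation}
By induction on the length, the vector of a word starting in $S_i$ lies in the sum of those summands of $\X^\circ$ whose first factor is $\X_i^\circ$. In particular, $W(b)\in\X(\ell,i)$ in \eqref{tensor}, and $W(u)\in\X^\circ$ for $u\neq\emptyset$. Formula \eqref{tensor} also holds for $a=\emptyset$, since $\xi_i\otimes y=y$.

To check \eqref{rec}, let $s\in S_i$ and write $u=ab$, where $a$ is the longest initial segment of $u$ over $S_i$, possibly empty. By \eqref{action},
$$\hT_s(x\otimes W(b))=\eps(s,b)\,T_sx\otimes W(b)\qquad(x\in\X_i).$$
Clearly $\eps(s,b)\,\eps(a,b)=\eps(sa,b)$. Moreover, any three words satisfy
\begin{equation}\label{cocycle}
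\eps(v,w)\,\eps(vw,b)=\eps(v,wb)\,\eps(w,b),
\end{equation}
since each side vanishes exactly when one of $v,w,b$ contains a Boolean letter and a later one is nonempty. Using \eqref{rec} in $\X_i$, and then \eqref{cocycle} with $sv$ in place of $v$, we obtain
\begin{align*}
\hT_sW(ab)&=\eps(sa,b)\,T_sW_i(a)\otimes W(b)\\
&=\eps(sa,b)\Big(W_i(sa)+\sum_{a=vw}\eps(sv,w)\,k(sv)\,W_i(w)\Big)\otimes W(b)\\
&=W(sab)+\sum_{a=vw}\eps(sv,wb)\,k(sv)\,W(wb).
\end{align*}
The last sum covers the factorizations of $u$ whose first factor $v$ is not longer than $a$. If $v$ is longer than $a$, then $sv$ contains both $s$ and the first letter of $b$, so it is mixed and $k(sv)=0$. Hence \eqref{rec} holds.
\end{proof}

The main theorem of \cite{Liu1} follows.

\begin{theorem}\label{Main}
Let $\{(\A_{i,\ell},\A_{i,r})\}_{i\in I}$ be a family of pairs of subalgebras in a noncommutative probability space $(\A,\phi)$, and let $\kappa$ denote the free-Boolean cumulants of the associated family $(z_s)_{s\in S}$. The pairs are free-Boolean independent if and only if $\kappa(u)=0$ for every mixed word $u$.
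\end{theorem}

\begin{proof}
If the pairs are free-Boolean independent, then $(z_s)$ has the same moments, and hence the same cumulants, as a family $(\hT_s)$. The mixed cumulants vanish by Proposition \ref{product}.

Conversely, suppose that $\kappa$ vanishes on mixed words. For each $i$, take $\X_i=\A$, $\xi_i=1$ and $\X_i^\circ=\ker\phi$. Let both $\ell_i$ and $r_i$ act by left multiplication, and define $T_s$ as in Definition \ref{FB}. Then $(T_s)_{s\in S_i}$ and $(z_s)_{s\in S_i}$ have the same moments, so $\kappa_i=\kappa$ on words over $S_i$. By Proposition \ref{product} and the hypothesis, $(\hT_s)_{s\in S}$ and $(z_s)_{s\in S}$ have the same cumulants on all nonempty words. By Lemma \ref{MC}, they have the same moments, as Definition \ref{FB} requires.
\end{proof}

\begin{remark}
In \cite{Liu1}, faces may also be given by homomorphisms $\beta_i:B_i\to\A$ and $\gamma_i:C_i\to\A$. The same proof applies: take the letters from $B_i$ and $C_i$, and let $z_s$ be the image of $s$ in $\A$. Proposition \ref{product} and Lemma \ref{MC} also show that the moments of $(\hT_s)_{s\in S}$ depend only on the moments of the separate families $(T_s)_{s\in S_i}$. So the free-Boolean product does not depend on the representations used to construct it.
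\end{remark}

\end{document}
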